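\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hf}{\frac12}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{{\mathcal X}_n^{\bullet}}
\newcommand{\Cone}{\Sigma_n^{\bullet}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\dt}{d^{\times}}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[LOGARITHMIC ENERGY AND HARMONIC ANALYSIS]{LOGARITHMIC ENERGY AND HARMONIC ANALYSIS ON $SL(n+1,\R)/GL(n,\R)$}
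\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pevzner and Unterberger which describes the continuous part of $L^2(SL(n+1,\R)/GL(n,\R))$ by means of functions on a cone. The norm identity in that theorem expresses the fact that the maps $s\mapsto s\pm s^{-1}$ double the logarithmic energy of suitable measures. Completeness follows from a recurrence between Taylor coefficients. The proof uses no Bessel or hypergeometric function, and no previous knowledge of the spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our subject is the description, due to Pevzner and Unterberger \cite{PU}, of the continuous part of $L^2(\X)$, where $\X=G_n/H_n=SL(n+1,\R)/GL(n,\R)$. Up to an action of $\R^{\times}$, this space is the quadric $\ip{x,\xi}=1$ in $\R^{n+1}\times\R^{n+1}$. A function $\Phi$ on the cone $\ip{x,\xi}=0$ defines a measure, whose Fourier transform has a trace $\cA\Phi$ on the quadric and a trace $\cH\Phi$ on the cone. The main theorem of \cite{PU}, referred to there as Theorem 3.2, concerns the functions $\Phi$ fixed by a certain involution $\cK$. It says that $\|\cA\Phi\|^2=2\|\cH\Phi\|^2$, that the functions $\cA\Phi$ account for the whole continuous part, and that $\cA$ reduces the invariant operator $\Delta_n$ to the square of an Euler operator.

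In \cite{PU}, a further Fourier transformation turns $\cA$ into two integral operators in one variable, which are then treated separately. The first calls for the Parseval formula for Macdonald functions of imaginary order. The second calls for Hankel functions, a Weber--Schafheitlin integral, and the limit of a kernel made of Gamma factors, in the sense of distributions. No separate argument is given there for the range of $\cA$; the nature of the spectrum is quoted from earlier work such as \cite{vDM}.

The other approaches we know of also rest on substantial eigenfunction expansions. The Plancherel formula for $\X$ was obtained from spherical distributions and hypergeometric functions: see \cite{vDP}, and \cite{ZC} for line bundles. The theta correspondence \cite{GG} transfers the problem to the Whittaker--Plancherel theorem for $GL(2)$. In one variable, the two expansions involved are those of Kontorovich--Lebedev and of Sears--Titchmarsh \cite{ST}. The elementary proof in \cite{GKS} deals with the former, which has no discrete terms.

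We keep the reduction to one variable found in \cite{PU}, proving it in Section 1, and replace the rest by two observations. The first (Section 2) is that, in a suitable coordinate, $\cH$ is the ordinary Fourier transformation of a measure on the line, while $\cA$ is the Fourier transformation of its image under $j(s)=s-\eps/s$, $\eps=\pm1$. The squared norms to be compared are {\em logarithmic energies\/}, and the identity
\[
j(s)-j(s')=s^{-1}\,(s-s')\,(s+\eps/s')
\]
compares them for both signs at once. The constant $2$ is the degree of $j$. The second observation (Section 3) is that $j$ omits at most a bounded interval, so that a function orthogonal to the range of $\cA$ is entire in the coordinate in question. On its {\em Taylor coefficients\/}, $\Delta_n$ acts in a triangular way, and this excludes continuous spectrum.

Both observations have classical antecedents. The Fourier expression of the energy belongs to potential theory \cite{Lan}, where the above factorization for the Joukowski map is also familiar. The substitution $j$ underlies the usual integral representations of Bessel functions, and the entire functions which occur are those of the theory of Neumann series \cite[Ch.~XVI]{Wat}. We are not aware of an earlier proof of the theorem along these lines.

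Two points in the statement of \cite{PU}, as printed in the arXiv version, have to be amended. First, a minus sign is missing from the intertwining relation, as the eigenvalue equation in the same paper shows. Next, the word ``onto'' is correct only after completion. On the uncompleted domain the range is a dense subspace, as the authors themselves announce before their theorem; we determine this subspace and find that it is proper. With these amendments, Theorem \ref{main} below contains the full statement, for every $n\ge1$. No result of \cite{PU} is assumed.

\section{The two traces, from $\R^{n+1}\times\R^{n+1}$ to the real line}

Set $W=(\R^{n+1}\backslash\{0\})^2$ and $\dt t=dt/|t|$. The groups $G_n$ and $\R^{\times}$ act on $W$ by $g.(x,\xi)=(gx,{g'}^{-1}\xi)$, where $g'$ is the transpose of $g$, and $t.(x,\xi)=(tx,t^{-1}\xi)$. Let $\Sigma_n$ and ${\mathcal X}_n$ be the hypersurfaces $\ip{x,\xi}=c$ of $W$, with $c=0$ and $c=1$ respectively, and let $\Cone$ and $\X$ be their quotients by $\R^{\times}$. Functions on a quotient are identified with invariant functions. On both quotients we use the chart
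\begin{equation}\label{chart}
(x_*,\xi_*)\longmapsto (x_*,1;\ \xi_*,\,c-\ip{x_*,\xi_*}),\qquad (x_*,\xi_*)\in\R^n\times\R^n,
\end{equation}
with $\xi_*\ne0$ if $c=0$. It omits a null set, and the $G_n$--invariant measure is $dx_*\,d\xi_*$. Both $L^2$--spaces are thus identified with $L^2(\R^{2n})$.

Let $E=\ip{\xi,\frac{\partial}{\partial\xi}}$ and $E_*=\ip{\xi_*,\frac{\partial}{\partial\xi_*}}$. On $L^2(\Cone)$, the equation $E_*=-\frac n2-ir$ defines the self--adjoint generator $r$ of the unitary dilations in $\xi_*$. Its spectrum is absolutely continuous.

The vector fields $L_{jk}=x_j\frac{\partial}{\partial x_k}-\xi_k\frac{\partial}{\partial\xi_j}$ are tangent to both hypersurfaces. On $\R^{\times}$--invariant functions one has $\sum L_{jj}=0$, and the Casimir operator of $G_n$, suitably normalized, is
\begin{equation}\label{casimir}
-\hf\sum_{j,k}L_{jk}L_{kj}=\ip{x,\xi}\sum_{k=1}^{n+1}\frac{\partial^2}{\partial x_k\,\partial\xi_k}-E(E+n).
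\end{equation}
On $\Cone$, it reduces to $\frac{n^2}4+r^2$. On $\X$, it is the operator $\Delta_n$ of \cite{PU}, as one sees by extending functions homogeneously of degree $0$ in $\xi$. Extending them independently of $\xi_{n+1}$ instead, one finds, in the chart,
\begin{equation}\label{Dchart}
\Delta_n=\sum_{k=1}^{n}\frac{\partial^2}{\partial x_k\,\partial\xi_k}-E_*(E_*+n).
\end{equation}
The domain of $\Delta_n$ is taken to be the set of $f\in L^2(\X)$ such that the distribution $\Delta_nf$ on $\X$ lies in $L^2(\X)$. It is self--adjoint, by a standard argument ({\em cf.\/} \cite{NS}). Indeed, convolution with an approximate identity on $G_n$ shows that the $C^\infty$ vectors form a core, and the Casimir operator is symmetric on them. Hence $\Delta_n$ is symmetric, besides being the adjoint of its restriction to $C_c^\infty(\X)$.

Let $dm=\delta(\ip{y,\eta})$ be the invariant measure on $\Sigma_n$. At the image under $t\in\R^{\times}$ of the point with coordinates $(y_*,\eta_*)$, it reads $\dt t\,dy_*\,d\eta_*$. For $\Phi\in C_c^\infty(\Cone)$, the measure $\Phi\,dm$ is tempered, and we consider its symplectic Fourier transform
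\[
(\Theta\Phi)(x,\xi)=\int e^{2i\pi(\ip{x,\eta}-\ip{y,\xi})}\,\Phi\,dm(y,\eta),
\]
an $\R^{\times}$--invariant distribution. We write $\cT=C_c^\infty(\R^n\times(\R^n\backslash\{0\}))$ for the space of those $\Phi$ which are supported in the chart.

We now introduce the coordinate in which all computations will be made. Put
\[
(\cF_*f)(p,q)=\int_{\R^{2n}} e^{2i\pi(\ip{p,\xi_*}-\ip{x_*,q})}f(x_*,\xi_*)\,dx_*\,d\xi_*,
\]
and let $Z=\{z=(p,q)\in\R^{2n}\colon\ip{p,q}=1\}$, with the measure $dz=\delta(\ip{p,q}-1)$. Under $(w,z)\mapsto(wp,q)$, the Lebesgue measure becomes $|w|^n\,\dt w\,dz$. Therefore the formula
\begin{equation}\label{coord}
f^{\eps}(u,z)=|u|^n\,(\cF_*f)(\eps u^2p,\,q),\qquad\eps=\pm1,
\end{equation}
identifies $L^2(\R^{2n})$ unitarily with the space of pairs $(f^+,f^-)$ of functions in $L^2(\R^{\times}\times Z,\,\dt u\,dz)$ which are even in $u$. The operator $r$ becomes $\frac1{2i}u\frac{\partial}{\partial u}$. For $f$ in the domain of $\Delta_n$, (\ref{Dchart}) gives, in the sense of distributions on $\R^{\times}\times Z$,
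\begin{equation}\label{Du}
(\Delta_nf)^{\eps}=\Big[\frac{n^2}4-\frac14\Big(u\frac{\partial}{\partial u}\Big)^2+4\pi^2\eps u^2\Big]f^{\eps}.
\end{equation}
Finally, for $\gamma=0,\pm1$, define an operator on functions of one variable by
\begin{equation}\label{T}
(T_{\gamma}g)(u)=\int_{\R^{\times}}e^{-2i\pi u(s-\gamma/s)}\,g(s)\,\dt s.
\end{equation}

\begin{proposition}\label{traces}
For $\Phi\in C_c^\infty(\Cone)$, the distribution $\Theta\Phi$ is $C^\infty$ in $W$. It thus has traces $\cH\Phi$ on $\Cone$ and $\cA\Phi$ on $\X$, and
\begin{equation}\label{inter0}
\Delta_n\,\cA\Phi=\cA\,\big(\tfrac{n^2}4+r^2\big)\Phi.
\end{equation}
If $\Phi\in\cT$, one has, with $z$ as a parameter,
\begin{equation}\label{red}
(\cH\Phi)^{\eps}=T_0\,\Phi^{-\eps},\qquad(\cA\Phi)^{\eps}=T_{\eps}\,\Phi^{-\eps}.
\end{equation}
This means that, whenever one of the right--hand sides is square--integrable for both values of $\eps$, the corresponding trace is square--integrable and the equality holds.
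\end{proposition}

\begin{proof}
Let $\ell(y)=|y_{n+1}|$ if $\Phi\in\cT$, and $\ell(y)=|y|$ otherwise. Choose $\rho\ge0$ in $C_c^\infty(0,\infty)$ with $\int\rho(|t|)\,\dt t=1$, and let $h$ be the symplectic Fourier transform of $\rho(\ell(y))\,\Phi\,dm$. This measure is a smooth compactly supported density on $\Sigma_n$, where both $(y,\eta)\mapsto y$ and $(y,\eta)\mapsto\eta$ are submersions. Hence $h$ and its derivatives decrease rapidly in either of the variables $x,\xi$ while the other stays bounded. It follows that
\[
h_R(x,\xi)=\int_{R^{-1}<|t|<R}h(tx,t^{-1}\xi)\,\dt t
\]
converges in $C^\infty(W)$ as $R\to\infty$. But $h_R$ is the transform of $\chi_R(\ell(y))\,\Phi\,dm$, where $\chi_R\in C_c^\infty(0,\infty)$ increases to $1$. So the limit is $\Theta\Phi$. Since $dm$ and the symplectic form are $G_n$--invariant, $\Theta$ commutes with (\ref{casimir}), which proves (\ref{inter0}).

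If $\Phi\in\cT$, the restriction of $h_R$ to the points (\ref{chart}) is
\[
\int\chi_R(|t|)\,e^{-2i\pi ct}\,\dt t\int e^{2i\pi\ip{x_*-y_*,\ t^{-1}\eta_*+t\xi_*}}\,\Phi(y_*,\eta_*)\,dy_*\,d\eta_*.
\]
The inner integral is a Schwartz function of $(x_*,\xi_*)$. When $\cF_*$ is applied to it, Fourier inversion in $\xi_*$ sets $x_*=y_*-p/t$ and leaves $|t|^{-n}e^{2i\pi\ip{p,q}/t}(\cF_*\Phi)(-t^{-2}p,q)$. Change $t$ to $t^{-1}$. By dominated convergence, the $\cF_*$--transform of the restriction of $h_R$ tends in ${\mathcal S}'(\R^{2n})$ to
\[
\int|t|^n\,e^{2i\pi(t\ip{p,q}-c/t)}\,(\cF_*\Phi)(-t^2p,q)\,\dt t,
\]
because the integral of the absolute value is $O(|p|^{-n/2})$. In the coordinates (\ref{coord}), this function is $\int e^{2i\pi(\eps tu^2-c/t)}\,\Phi^{-\eps}(tu,z)\,\dt t$, and the substitution $s=-\eps tu$ turns it into $T_{c\eps}\Phi^{-\eps}$.
\end{proof}

\section{The norm identity: logarithmic energy}

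In the two lemmas that follow, norms are those of $L^2(\R^{\times},\dt u)$, and $\widehat\mu(u)=\int e^{-2i\pi us}\,d\mu(s)$. Call a measurable function $g$ {\em admissible\/} if it is even and
\begin{equation}\label{adm}
g(s)=O\big(\min(|s|,|s|^{-1})\big),\qquad\int g(s)\,\dt s=0.
\end{equation}
The involution $(Kg)(s)=g(1/s)$ preserves this class. On even functions, the Mellin transformation $g\mapsto\int g(u)\,|u|^{-2i\lambda}\,\dt u$ turns $r=\frac1{2i}u\frac d{du}$ into the multiplication by $\lambda$. Set
\begin{equation}\label{kappa}
\kappa(\lambda)=\pi^{\hf+2i\lambda}\,\frac{\Gamma(-i\lambda)}{\Gamma(\hf+i\lambda)},\qquad
\omega(\lambda)=|\kappa(\lambda)|=\Big(\frac{\pi\coth\pi\lambda}{\lambda}\Big)^{\hf}.
\end{equation}

\begin{lemma}\label{mellin}
If $g$ is admissible, $T_0g$ is square--integrable and $T_0g=\kappa(r)Kg$.
\end{lemma}

\begin{proof}
One has $T_0g=\widehat\varphi$, where $\varphi(s)=g(s)/|s|$ lies in $L^1(\R)\cap L^2(\R)$. Since $\int\varphi=0$ and $|s|^{1/2}\varphi\in L^1(\R)$, one has $\widehat\varphi(u)=O(|u|^{1/2})$. Thus $\widehat\varphi$ is integrable and square--integrable for $\dt u$. The classical formula \cite{GS} for the Fourier transform of $|u|^{\alpha-1}$ states that, for Schwartz functions $\varphi$,
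\[
\int\widehat\varphi(u)\,|u|^{\alpha}\,\dt u=\pi^{\hf-\alpha}\,\frac{\Gamma(\frac\alpha2)}{\Gamma(\frac{1-\alpha}2)}\int\varphi(s)\,|s|^{-\alpha}\,ds,\qquad0<{\mathrm{Re}}\,\alpha<\tfrac12 .
\]
Both sides are continuous on $L^1(\R)\cap L^2(\R)$, so it applies to our $\varphi$. Let $\alpha$ tend to $-2i\lambda\ne0$.
\end{proof}

\begin{lemma}\label{energy}
Let $g$ be admissible and $\eps=\pm1$. Then $T_{\eps}Kg=T_{\eps}g$. If $Kg=g$, one has
\[
\|T_{\eps}g\|^2=2\,\|T_0g\|^2.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $g$ is even and $j(s)=s-\eps/s$ is invariant under $s\mapsto-\eps/s$.

Let $\mu$ be a finite complex measure on $\R$, of total mass zero, such that $\log|s-s'|$ is integrable for $|\mu|\otimes|\mu|$. We recall why
\begin{equation}\label{log}
\|\widehat\mu\|^2=-2\iint\log|s-s'|\ d\mu(s)\,d\bar\mu(s').
\end{equation}
Integrate the identity
\[
|\widehat\mu(u)|^2+|\widehat\mu(-u)|^2=-2\iint\big(1-\cos2\pi u(s-s')\big)\,d\mu(s)\,d\bar\mu(s')
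\]
over $(0,\infty)$ against $e^{-2\pi\tau u}\,du/u$, with $\tau>0$. Since
\[
2\int_0^\infty e^{-2\pi\tau u}\,(1-\cos2\pi ua)\,\frac{du}u=\log(\tau^2+a^2)-\log\tau^2
\]
and constants contribute nothing, the right--hand side gives $-\iint\log(\tau^2+(s-s')^2)\,d\mu\,d\bar\mu$. As $\tau\to0$, monotone convergence on the left and dominated convergence on the right yield (\ref{log}).

Now take $\mu=g\,\dt s$. Then $T_0g=\widehat\mu$, and $T_{\eps}g$ is the Fourier transform of the image measure $j_*\mu$. One has
\[
\log|j(s)-j(s')|=\log|s-s'|+\log|s+\eps/s'|-\log|s|.
\]
The first and third terms on the right are integrable, since $\mu$ has a density $O((1+s^2)^{-1})$. The substitution $s'\mapsto-\eps/s'$, which preserves $\mu$ when $Kg=g$, changes the second term into the first. The third has integral zero, since $\mu$ has mass zero. So the right--hand side of (\ref{log}) is twice as large for $j_*\mu$ as for $\mu$.
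\end{proof}

Let us return to $L^2(\Cone)$, and define two commuting unitary involutions by
\[
(\cK\Phi)^{\eps}(u,z)=\Phi^{\eps}(1/u,z),\qquad(S\Phi)^{\eps}=\Phi^{-\eps}.
\]
Then $\cK r=-r\cK$ and $Sr=rS$. Also, $(S\Phi)(y_*,\eta_*)=\Phi(y_*,-\eta_*)$. We write $P=\hf(1+\cK)$.

All questions of domains will be settled by the following fact:
\begin{equation}\label{dense}
b(r)\,\cT\ \text{ is dense in }L^2(\Cone)
\end{equation}
whenever the Borel function $b$ is bounded by a polynomial and non--zero almost everywhere. Indeed, let $f\perp b(r)\cT$ and $\Psi\in\cT$. As $\cT$ is stable under dilations, $(b(r)e^{itr}\Psi,f)=0$ for all $t$. So the product of $b$ by the spectral measure of the pair $(\Psi,f)$ is zero. This measure is absolutely continuous, hence zero. Thus $f\perp\cT$, and $f=0$.

Because of the pole of $\kappa$ at $0$, we start from the domain $\cD=\cT\cap D(\omega(r))$, which contains $r\cT$. Let $\cE$ be the space of all $\Phi\in D(\omega(r))$ such that $\Phi^{\pm}(\cdot,z)$ is admissible for almost every $z$. Then $\cD\subset\cE$. For the bound in (\ref{adm}) is clear from (\ref{coord}), and the Mellin transform of $\Phi^{\pm}(\cdot,z)$, being continuous, has to vanish at $0$, near which $\omega$ is not square--integrable.

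\begin{proposition}\label{ext}
The operator $\cH$ is essentially self--adjoint on $\cD$, and its closure is
\begin{equation}\label{H}
\cH=\kappa(r)\,S\,\cK,\qquad\text{so that}\quad|\cH|=\omega(r).
\end{equation}
The operator $\cA$ extends uniquely from $\cD$ to a map $D(\cH)\to L^2(\X)$ continuous for the graph norm. This extension is given by {\em(\ref{red})\/} on $\cE$, and satisfies
\begin{equation}\label{norm}
\|\cA\Phi\|^2=2\,\|\cH P\Phi\|^2,\qquad\Phi\in D(\cH).
\end{equation}
\end{proposition}

\begin{proof}
The operator $\kappa(r)S\cK$ is self--adjoint, since $\overline{\kappa(-\lambda)}=\kappa(\lambda)$. It has the same graph norm as $\omega(r)$, so $\cD$ is a core for it, by (\ref{dense}) with $b=\lambda\,(1+\omega)$. It agrees with $\cH$ on $\cD$ by Proposition \ref{traces} and Lemma \ref{mellin}. Next, define $\cA$ on $\cE$ by (\ref{red}). Lemmas \ref{mellin} and \ref{energy}, integrated over $Z$, give (\ref{norm}) on $\cE$. By Proposition \ref{traces}, this map is the trace $\cA$ on the core $\cD$, and the rest follows by continuity.
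\end{proof}

By (\ref{H}), on functions of parity $\delta$ in $\eta_*$ one has
\[
\cK=(-1)^{\delta}\,\pi^{-\hf-2ir}\,\frac{\Gamma(\hf+ir)}{\Gamma(-ir)}\,\cH,
\]
which is the definition of $\cK$ in \cite{PU}.

\medskip
\noindent{\bf Remark.} The extensions do not depend on the chart: they agree with the traces for every $\Phi\in C_c^\infty(\Cone)\cap D(\cH)$. Take $\theta\in C_c^\infty(\R^n)$ with $\theta(0)=1$. Multiplication by $\theta(y_*/k)$ commutes with $r$, so the functions $\theta(y_*/k)\Phi$ lie in $\cD$ and tend to $\Phi$ in the graph norm. Their traces also tend to those of $\Phi$, as distributions. Indeed, the integral of a trace of $\Theta\Phi$ against a test function $f$ equals the integral of $\Phi$ against the trace on $\Cone$ of the symplectic Fourier transform of $f\,\delta(\ip{x,\xi}-c)$. The latter is smooth, by the argument that opens the proof of Proposition \ref{traces}.

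\section{The range: the continuous part of $L^2(G_n/H_n)$}

Let $\cN\subset L^2(\X)$ be the orthogonal complement of the range of $\cA$, and set $\lambda_k=\frac{n^2-k^2}4$.

\begin{lemma}\label{taylor}
There are bounded linear maps $a_k\colon\cN\to L^2(Z)$, $k\ge0$, such that for $f\in\cN$ and $\psi\in L^2(Z)$ one has $f^+=0$ and
\begin{equation}\label{series}
\sgn u\int_Zf^-(u,z)\,\overline{\psi(z)}\,dz=\sum_{k\ge0}(a_kf,\psi)\,u^k
\end{equation}
for almost every $u$. In particular, $f=0$ if all the $a_kf$ vanish. If $f\in\cN\cap D(\Delta_n)$ and $\Delta_nf\in\cN$, then, with $a_{-1}=a_{-2}=0$,
\begin{equation}\label{rec}
a_k\,(\Delta_n-\lambda_k)f=-4\pi^2\,a_{k-2}f.
\end{equation}
\end{lemma}

\begin{proof}
The map $j(s)=s-\eps/s$ is a two--sheeted covering over $I_{\eps}$, where $I_+=\R$ and $I_-=\R\backslash[-2,2]$. Given an odd function $\beta\in C_c^\infty(I_{\eps})$, put
\[
g(s)=\tfrac12\,|s\,j'(s)|\ \beta'(j(s)).
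\]
The image of $g\,\dt s$ under $j$ is $\beta'(v)\,dv$. Hence $g$ is admissible, and $(T_{\eps}g)(u)=2i\pi u\,\widehat\beta(u)$. The function $\Phi$ defined by $\Phi^{-\eps}=g\otimes\psi$, $\Phi^{\eps}=0$ lies in $\cE$, by Lemma \ref{mellin}. The condition $f\perp\cA\Phi$ reads
\[
\int F^{\eps}(u)\,\overline{\widehat\beta(u)}\,du=0,\qquad\text{where}\quad F^{\eps}(u)=\sgn u\int_Zf^{\eps}(u,z)\,\overline{\psi(z)}\,dz.
\]
As $F^{\eps}$ is odd, this holds for even $\beta$ as well. So the Fourier transform of the tempered distribution $F^{\eps}$ vanishes on $I_{\eps}$. Consequently $F^+=0$, and $F^-$ is entire.

Fix a Schwartz function $\chi$ with $\widehat\chi=1$ near $[-2,2]$. Then $F^-=F^-*\chi$, and the Cauchy--Schwarz inequality gives
\[
|(F^-)^{(k)}(0)|\le\big\|\,|u|^{\hf}\chi^{(k)}\big\|_{L^2(\R)}\ \|f\|\,\|\psi\|.
\]
Thus (\ref{series}) defines bounded maps $a_k$. To obtain (\ref{rec}), integrate (\ref{Du}), with $\eps=-1$, against $\bar\psi$ for $\psi\in C_c^\infty(Z)$, and compare the coefficients of $u^k$.
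\end{proof}

Let $L^2_{\cK}$ be the space of $\cK$--invariant functions in $L^2(\Cone)$, and put $D_{\cK}(\cH)=L^2_{\cK}\cap D(\cH)$. The continuous part $L^2_{\mathrm{cont}}$ of $L^2(\X)$ is the orthogonal complement of the sum of its irreducible closed $G_n$--invariant subspaces. Everything is now in place for the theorem of Pevzner and Unterberger.

\begin{theorem}\label{main}
{\em(i)\/} For every $\Phi\in D_{\cK}(\cH)$, one has $\|\cA\Phi\|^2=2\,\|\cH\Phi\|^2$.

{\em(ii)\/} On $D_{\cK}(\cH)$ one has $\cA=\sqrt2\,U\,|\cH|$, where $U$ is a unitary map from $L^2_{\cK}$ onto $L^2_{\mathrm{cont}}$. Thus $\cA$ extends to an isomorphism from the completion of $D_{\cK}(\cH)$ for the norm $\|\cH\Phi\|$ onto $L^2_{\mathrm{cont}}$. It maps $D_{\cK}(\cH)$ itself bijectively onto the dense proper subspace $L^2_{\mathrm{cont}}\cap D(|\Delta_n|^{1/4})$.

{\em(iii)\/} The operator $(\frac n2+\ip{\eta_*,\frac{\partial}{\partial\eta_*}})^2=-r^2$ commutes with $\cK$. If $\Phi$ and its image under this operator lie in $D_{\cK}(\cH)$, then $\cA\Phi\in D(\Delta_n)$ and
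\[
\Big(\Delta_n-\frac{n^2}4\Big)\,\cA\Phi=-\,\cA\,\Big(\frac n2+\ip{\eta_*,\frac{\partial}{\partial\eta_*}}\Big)^2\Phi.
\]
\end{theorem}

\begin{proof}
Assertion (i) is contained in (\ref{norm}). Even functions of $r$ commute with $\cK$, and $\omega(r)$ is injective with dense range in $L^2_{\cK}$. So (\ref{norm}) gives $\cA=\sqrt2\,UP\,\omega(r)$, where $U$ is an isometry from $L^2_{\cK}$ onto $\cR=\cN^{\perp}$.

By (\ref{inter0}), applied on $r\cT$, the relation
\[
\Delta_n\,UP=UP\,\big(\tfrac{n^2}4+r^2\big)
\]
holds on $\omega(r)\,r\,\cT$. This space is a core for $r^2$, by (\ref{dense}) with $b=(1+\lambda^2)\lambda\,\omega$, so the relation holds on $D(r^2)$. Both operators being self--adjoint, $U$ intertwines their resolvents. Hence $\cR$ and $\cN$ reduce $\Delta_n$, and $U$ is a unitary equivalence between $\frac{n^2}4+r^2$ on $L^2_{\cK}$ and $\Delta_n$ on $\cR$. This proves (iii), and shows that $\Delta_n$ is unbounded and has no eigenvector in $\cR$. Since $1+\omega(\lambda)^{-1}$ is comparable to $(\frac{n^2}4+\lambda^2)^{1/4}$, it also shows that
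\[
\cA\,D_{\cK}(\cH)=U\big(L^2_{\cK}\cap D(\omega(r)^{-1})\big)=\cR\cap D(|\Delta_n|^{1/4}).
\]
It remains to identify $\cR$.

Let ${\mathcal M}$ be the orthogonal complement, in $\cN$, of the eigenvectors of $\Delta_n$. On ${\mathcal M}$, the operator $\Delta_n-\lambda_k$ is self--adjoint and injective, so it has dense range. If $a_{k-2}$ vanishes on ${\mathcal M}$, then (\ref{rec}) shows that $a_k$ vanishes on this range, hence on ${\mathcal M}$. By induction, all the $a_k$ vanish on ${\mathcal M}$, and ${\mathcal M}=\{0\}$. Thus $\cN$ is the Hilbert sum of the eigenspaces, and {\em $\cR$ is exactly the continuous spectral subspace of $\Delta_n$.}

That this subspace coincides with $L^2_{\mathrm{cont}}$ is taken as known in \cite{PU}; we include a proof. A closed invariant subspace reduces $\Delta_n$, since its projection commutes with the Casimir operator on $C^\infty$ vectors. If it is irreducible, Schur's lemma, applied to the spectral projections, places it in an eigenspace.

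Conversely, let $V$ be an eigenspace, with eigenvalue $\lambda$. By (\ref{rec}), the first non--zero coefficient of a non--zero $f\in V$ has an index $k$ such that $\lambda_k=\lambda$. This determines $k$, so $a_k$ is injective on $V$. Now $G_n$ contains a copy $Q$ of $GL^+(n,\R)\ltimes\R^n$, acting in the chart by $(x_*,\xi_*)\mapsto(Mx_*+v,{M'}^{-1}\xi_*)$. In the coordinates (\ref{coord}), $Q$ acts on the variable $z$ alone, by
\begin{equation}\label{Q}
\psi(p,q)\longmapsto e^{-2i\pi\ip{v,q}}\,\psi(M^{-1}p,M'q).
\end{equation}
So $a_k$ commutes with $Q$, and its polar decomposition embeds $V$ in $L^2(Z)$ as a unitary representation of $Q$.

The commutant of (\ref{Q}) has dimension at most $2$. For $n=1$, it consists of the multiplications by functions of $\sgn q$. For $n\ge2$, we use Mackey's theorem \cite[Ch.~6]{Fol} that the commutant of a transitive system of imprimitivity is isomorphic to the commutant of the stabilizer acting in one fibre. Here the base is $\{q\ne0\}$, and the stabilizer $GL^+(n-1,\R)\ltimes\R^{n-1}$ acts in the fibre $L^2(\R^{n-1})$ by normalized affine substitutions. An operator commuting with these is a Fourier multiplier constant on the open orbits of $GL^+(n-1,\R)$, of which there are at most two.

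It follows that $V$ is the sum of at most two irreducible $G_n$--invariant subspaces. Hence $\cN$ is the closed sum of all irreducible subspaces, and $\cR=L^2_{\mathrm{cont}}$.
\end{proof}

\noindent{\bf Remark.} The function (\ref{series}) is odd, so the proof also shows that every eigenvalue of $\Delta_n$ is of the form $\frac{n^2-k^2}4$ with $k$ odd. This agrees with the discrete spectrum recalled in \cite{PU}.

\end{document}
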